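\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\renewcommand{\P}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathbf R}
\newcommand{\m}{\mathfrak m}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lHom}{\operatorname{\mathcal H\mathit{om}}}
\newcommand{\lExt}{\operatorname{\mathcal E\mathit{xt}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tensor}{\otimes}
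\newcommand{\Ltensor}{\stackrel{\mathbf L}{\otimes}}
\newcommand{\isom}{\cong}
\newcommand{\lra}{\longrightarrow}

\title{Fourier-Mukai transforms for abelian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To each fibre of a degenerating family of principally polarised abelian
varieties with integral fibres we attach a number, at most one, which
depends on that fibre alone. For $\delta$-regular families we prove that the
Poincar\'e bundle extends to a flat Cohen-Macaulay kernel of a derived
equivalence precisely when this number is one for every fibre. The base and
fibres may have any dimension and the total space may be singular. As an
application we obtain Lefschetz's embedding theorem for such fibres. In
particular $3\Theta$ is very ample on the compactified Jacobian of every
integral curve with planar singularities.
\end{abstract}

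\maketitle

\section{Introduction}

Mukai's transform \cite{Mu2} is defined on the smooth fibres of any family of
abelian varieties, but most of its uses require an extension over the singular
fibres. In this paper we give a necessary and sufficient condition for such an
extension in the principally polarised case, and use it to study linear
systems on the singular fibres.

\subsection{}
Bridgeland and Maciocia \cite{BM} treated fibrations of relative dimension at
most two with non-singular total space. They showed that a fine relative moduli
space of the same dimension gives an equivalence provided it is equidimensional
over the base, and pointed out that this hypothesis is hard to verify.

In higher relative dimension the basic result is Arinkin's theorem \cite{Ar}
on compactified Jacobians of integral curves with planar singularities, later
extended to reduced curves in \cite{MRV}. Its proof uses the curves, through
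Haiman's work on Hilbert schemes \cite{Ha}. For general degenerations Arinkin and
Fedorov \cite{AF} constructed a partial transform, in which the dual fibration
is left uncompactified. The existence of a full transform is one of the axioms
in the work of Maulik, Shen and Yin \cite{MSY}.

\subsection{}
We shall work with the following class of morphisms, modelled on that of \cite{AF}.

\begin{defn}
\label{def}
An abelian fibration is a flat projective morphism $\pi\colon X\to S$ to a
non-singular variety, whose fibres are integral Cohen-Macaulay schemes of
dimension $g\geq 1$, together with
\begin{itemize}
\item[(i)] an open subscheme $P\subset X$ which is a smooth commutative group
scheme over $S$, and whose action on itself by translation extends to $X$;
\item[(ii)] a $\pi$-ample effective Cartier divisor $\Theta\subset X$,
containing no fibre, such that $\Theta\cap P$ is invariant under inversion.
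\end{itemize}
For general $s$ we require that $P_s=X_s$ be an abelian variety, principally
polarised by $\Theta_s$.
\end{defn}

Let $\delta(s)$ be the dimension of the largest connected affine subgroup of
$P_s$. This is an upper semi-continuous function on $S$. Following Ng\^o \cite{Ng},
we call $\pi$ \emph{$\delta$-regular} if for each $d$ the locus where
$\delta\geq d$ has codimension at least $d$.

The Poincar\'e bundle on $P\times_S P$ has a unique reflexive extension $\P$ to
$X\times_S X$. Its restriction to $X\times_S P$ is invertible, and defines a morphism
\[f\colon P\lra \M\]
to a relative moduli space of rank one torsion-free sheaves on the fibres of
$\pi$. Give $\M$ a polarisation coming from its construction as a quotient. We
define $\vol(X_s)$ to be the degree of the closure of $f(P_s)$, divided by the
corresponding degree for a general fibre. The precise definition is in Section
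\ref{moduli}; it involves only $X_s$, its polarisation and its group action.
Our main result is

\begin{thm}
\label{main}
Let $\pi\colon X\to S$ be a $\delta$-regular abelian fibration and take a point
$s\in S$. Then $\vol(X_s)\leq 1$, and the following are equivalent.
\begin{itemize}
\item[(a)] $\vol(X_s)=1$.
\item[(b)] Over a neighbourhood of $s$ the morphism $f$ extends to $X$.
\item[(c)] Over a neighbourhood of $s$ the sheaf $\P$ is flat over both factors,
with maximal Cohen-Macaulay fibres, and the functor
\[\Phi(-)=\R p_{1,*}(\P\Ltensor p_2^*(-))\]
is an equivalence of derived categories.
\end{itemize}
If these conditions hold for all $s$ then $\Phi$ is an autoequivalence of $\D(X)$.
\end{thm}

Condition (a) makes no reference to the family. Duality can therefore be carried
from one family to another through a common fibre, and it turns out that the
second family need not be $\delta$-regular. Starting from Arinkin's theorem we obtain

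\begin{cor}
\label{jac}
Let $\pi\colon X\to S$ be any abelian fibration. Suppose that the fibre $X_s$,
with its group action and polarisation, is a product of principally polarised
abelian varieties and compactified Jacobians of integral curves with planar
singularities. Then condition (c) holds at $s$.
\end{cor}

Nothing is assumed here about the singularities of $X$, and the nearby fibres
need not be Jacobians.

We should say plainly what is not proved. One would like to know that
$\vol(X_s)=1$ for every fibre of a $\delta$-regular abelian fibration. We know no
counterexample, but we have not been able to prove this. Thus Theorem \ref{main}
reduces the extension problem to a question about single fibres, and falls short
of solving it. For Jacobians we use Arinkin's theorem and do not reprove it.

\subsection{}
The existence of the transform has consequences for the projective geometry of
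the fibres.

\begin{thm}
\label{lef}
Suppose that the conditions of Theorem \ref{main} hold at $s$. Then $\Theta_s$
contains no orbit of $P_s$, and $m\Theta_s$ is base-point free for $m\geq 2$ and
very ample for $m\geq 3$.
\end{thm}

\begin{cor}
\label{three}
On the compactified Jacobian of an integral projective curve with planar
singularities, $m\Theta$ is very ample for all $m\geq 3$.
\end{cor}

Esteves \cite{Es} proved very ampleness for arbitrary integral curves with a
bound on $m$ depending on the singularities; his bound is $3$ for nodes and
cusps. The bound $3$ is of course sharp for smooth curves.

Several of our arguments have earlier models. The comparison of the length of a
complex with the codimension of its support follows \cite{BM}, although we need
only its elementary Cohen-Macaulay form. The support estimate of Lemma
\ref{support}, and the way it is used, are adapted from \cite{Ar,AF}. The last
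step in the proof of Theorem \ref{lef} is the method of continuous global
generation of Pareschi and Popa \cite{PP}. The new points are the numerical
criterion, and the fact that flatness of $\P$ forces both the Cohen-Macaulay
property and the vanishing theorems which these methods require.

\subsection*{Plan of the paper}
Section 2 collects elementary facts about abelian fibrations. In Section 3 we
define the volume and relate it to flatness of $\P$. Section 4 contains the
commutative algebra, which is used in Section 5 to prove Theorem \ref{main} and
in Section 6 to prove Theorem \ref{lef}. Compactified Jacobians are treated in Section 7.

\subsection*{Conventions}
All schemes are defined over $\C$, and points are closed unless we say otherwise.
We write $\D(X)$ for the bounded derived category of coherent sheaves, and
$\D^{\leq n}$, $\D^{\geq n}$ for the complexes with cohomology in the indicated
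degrees. The ordinary dual of a sheaf $F$ is $F^*$ and its derived dual is
$F^\vee$. We abbreviate `maximal Cohen-Macaulay' to MCM.


\section{Abelian fibrations}

Fix an abelian fibration $\pi\colon X\to S$ with identity section $e$. We write
$X^k$ and $P^k$ for fibre powers over $S$, and put
\[\partial=X\setminus P,\qquad N=\OO_X(\Theta)\tensor\pi^*e^*\OO_X(-\Theta).\]
The action of $a\in P_s$ on $X_s$ is written $t_a(x)=a+x$. Pull-backs are
often indicated by their arguments, as in $N(a+x)$.

\subsection{}
The following lemma lets us check identities on the generic fibre.

\begin{lemma}
\label{rigid}
Each scheme $Z=P^j\times_S X^k$ is a normal Gorenstein variety. Two rank one
reflexive sheaves on $Z$ which are isomorphic on the generic fibre differ by a
line bundle pulled back from $S$. The fibres of $\pi$ have trivial dualising
sheaf, and inversion extends to an involution $\iota$ of $X$ with $\iota^*N\isom N$.
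\end{lemma}

\begin{proof}
The morphism $Z\to S$ is flat with integral Cohen-Macaulay fibres, so $Z$ is
integral and Cohen-Macaulay. The complement of the non-singular subset $P^{j+k}$
misses the generic fibre and contains no fibre. It thus has codimension at least
two, and $Z$ is normal. A prime divisor of $Z$ which does not dominate $S$ is the
pull-back of a prime divisor of $S$, and this gives the second statement.

The sheaf $\omega_{X/S}$ is reflexive and its restriction to the group scheme $P$
is pulled back from $S$. It is therefore itself the pull-back of a line bundle.
Its formation commutes with base change, so the fibres have trivial dualising
sheaf and $Z$ is Gorenstein. Finally, $X$ is the relative Proj of the algebra
$\bigoplus_k\pi_*(N^k|_P)$, on which inversion acts.
\end{proof}

Let $\P$ be the reflexive extension to $X^2$ of the line bundle
\begin{equation}
\label{poin}
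N(x+y)\tensor N(x)^{-1}\tensor N(y)^{-1}
\end{equation}
on $P^2$. Formula (\ref{poin}) remains valid when just one of $x$ and $y$ lies in
$P$. Thus $\P$ is invertible outside $\partial\times_S\partial$, and is trivial
along $x=e$. Lemma \ref{rigid} and the theorem of the cube give isomorphisms
\begin{gather}
\label{sym}
\P(y,x)\isom\P(x,y),\qquad \P(\iota x,y)\isom\P^*(x,y),\\
\label{add}
\P(a+x,y)\isom\P(x,y)\tensor\P(a,y),
\end{gather}
on $X^2$ and $P\times_S X^2$ respectively. No line bundle from $S$ appears, as one
sees by restricting to the identity section.

For $y\in X_s$ let $\P_y$ be the restriction of $\P$ to $X_s\times\{y\}$. For
$a\in P_s$ this is the line bundle $L_a=t_a^*N\tensor N^{-1}$. Call a sheaf $F$
on $X_s$ \emph{homogeneous} if $t_a^*F\isom F$ for all $a\in P_s$. By (\ref{sym})
and (\ref{add}), each $\P_y$ is homogeneous and $\P_{a+y}\isom\P_y\tensor L_a$.

\subsection{}
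Fix $s\in S$ and put $\delta=\delta(s)$. By Chevalley's theorem there is an exact sequence
\[0\lra G\lra P_s\stackrel{q}{\lra} A\lra 0,\]
where $A$ is an abelian variety of dimension $g-\delta$ and $G$ is the product of a
torus and a vector group. For the facts about algebraic groups used below see \cite{Br}.

\begin{lemma}
\label{group}
(a) The stabiliser of any point of $X_s$ is affine. In particular every orbit has
dimension at least $g-\delta$.

(b) The points $b\in P_s$ for which $L_b|_{P_s}$ has finite order in $\Pic(P_s)$
lie in countably many cosets of $G$.
\end{lemma}

\begin{proof}
Part (a) holds for any faithful action on an irreducible variety, since the
stabiliser of a point acts faithfully on some infinitesimal neighbourhood of it.

For (b), recall that $q^*\colon\Pic(A)\to\Pic(P_s)$ is surjective, and that its
kernel is a quotient of the character group of $G$, hence countable. Write
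$N|_{P_s}=q^*B$. Then $L_b|_{P_s}=q^*\phi_B(q(b))$, where
$\phi_B\colon A\to\Pic^0(A)$ is the usual homomorphism, so it suffices to
show that $\phi_B$ has finite kernel.

If not, there is a non-zero abelian subvariety $A'\subset A$ on which $B$ is
algebraically trivial. The complement of the zero section in the restriction of
$N$ to $q^{-1}(A')$ is then an algebraic group which surjects onto $A'$. It is
quasi-affine because $N$ is ample, and quasi-affine groups are affine. This is a
contradiction.
\end{proof}


\section{Moduli spaces of rank one sheaves}
\label{moduli}

In this section $\pi$ is any abelian fibration; we do not assume $\delta$-regularity.

\subsection{}
Let $\M\to S$ be the relative moduli space of rank one torsion-free sheaves $F$
on the fibres of $\pi$ with $\chi(F\tensor N^n)=n^g$ for all $n$. The fibres are
integral, so these are exactly the semistable sheaves with this Hilbert
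polynomial, and all of them are stable. Thus $\M$ is projective over $S$. Since
$\chi(F\tensor N)=1$ there is a universal sheaf $\Q$ on $X\times_S\M$.

Let $\lambda_m$ be the determinant of the derived direct image of $\Q\tensor N^m$
on $\M$. The construction of $\M$ as a quotient shows that for $m'\gg m\gg 0$ the line bundle
\[\Lambda=\lambda_{m'}^{\tensor m^g}\tensor\lambda_m^{\tensor-(m')^g}\]
is ample over $S$. It does not depend on the choice of $\Q$. For these facts see
\cite{Si} and \cite[Sections 4.3, 4.6]{HL}. We fix such a pair $(m,m')$, taking the
same pair for both when two fibrations are being compared, and put
\[c=(mm')^{g-1}(m'-m).\]

The line bundles $L_a$ define the morphism $f\colon P\to\M$. On the generic fibre
the determinant of the Fourier transform of $N^m$ is algebraically equivalent to
$N^{-m^{g-1}}$ \cite{Mu2}. So on that fibre $f^*\Lambda$ is algebraically equivalent
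to $N^c$. Both bundles are symmetric, so their squares agree. By Lemma \ref{rigid},
locally over $S$,
\begin{equation}
\label{lam}
f^*\Lambda^2\isom N^{2c}|_P.
\end{equation}

\begin{defn}
Let $Y_s\subset\M_s$ be the closure of $f(P_s)$, with its reduced structure. The
volume of the fibre $X_s$ is
\[\vol(X_s)=\frac{(\Lambda^g\cdot Y_s)}{g!\,c^g}.\]
It is zero if $Y_s$ has dimension less than $g$.
\end{defn}

\subsection{}
The next result is what allows us to pass from one fibre to its neighbours.

\begin{prop}
\label{volume}
One has $\vol(X_s)\leq 1$. If equality holds, then over a neighbourhood of $s$
the morphism $f$ extends to $X$.
\end{prop}

\begin{proof}
We may assume that $S$ is affine and that (\ref{lam}) holds. Choose an even
integer $k$ and sections of $\Lambda^k$ which embed $\M$ in $\PP^r\times S$. Their
pull-backs to $P$ extend, by normality, to sections $w_0,\ldots,w_r$ of $N^{ck}$ on $X$.

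Let $X'\to X_s$ be the blow-up of the base ideal of the sections $w_i|_{X_s}$, and
let $E$ be the exceptional Cartier divisor. Thus $X'$ is the closure in
$X_s\times\PP^r$ of the graph of $f|_{P_s}$. Let $H$ and $H'$ be the pull-backs to $X'$
of $N^{ck}$ and $\OO_{\PP^r}(1)$. Both are nef, $H+H'$ is ample, and $H-H'=E$. The image
of $X'$ in $\PP^r$ is $Y_s$, so
\[H^g=g!\,(ck)^g,\qquad (H')^g\geq k^g(\Lambda^g\cdot Y_s).\]
Each term on the right of the identity
\[H^g-(H')^g=\sum_{i=0}^{g-1}E\cdot H^i\cdot(H')^{g-1-i}\]
is non-negative, which proves the inequality. If $E$ is non-empty then
$E\cdot(H+H')^{g-1}>0$, so some term is positive and the inequality is strict.

Thus if $\vol(X_s)=1$ the $w_i$ have no common zero on $X_s$. Since $\pi$ is proper
they have none over a neighbourhood of $s$, and there they define the extension.
\end{proof}

\begin{prop}
\label{flat}
Suppose $f$ extends to a morphism $f\colon X\to\M$. Then $f$ is finite, $\P$ is flat
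over both factors, and for each $y\in X$ the sheaf $\P_y$ is the torsion-free sheaf
represented by $f(y)$.
\end{prop}

\begin{proof}
The statements are local on $S$. The isomorphism (\ref{lam}) extends to $X$, so
$f^*\Lambda$ is $\pi$-ample and $f$ is finite.

The sheaf $\Q'=(1\times f)^*\Q$ on $X^2$ is flat over the second factor. On
$X\times_S P$ it is isomorphic to $\P\tensor p_2^*B$ for some line bundle $B$ on $P$.
The line bundle $\det\R p_{2,*}(\Q'\tensor p_1^*N)$ on $X$ restricts to
$B\tensor N^{-1}$ on the generic fibre. By Lemma \ref{rigid} it follows that $B$
extends to a line bundle on $X$, so after twisting $\Q'$ we may assume $B$ trivial.

By flatness $\Q'$ has depth at least two along $X\times_S\partial$. It is therefore the
direct image of its restriction to $X\times_S P$. The same is true of the reflexive sheaf
$\P$, so $\Q'\isom\P$. Flatness over the first factor follows from (\ref{sym}).
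\end{proof}


\section{A removable singularities result}

Since $X$ may be singular, the complexes we meet need not have finite homological
dimension. We use the following notion instead. Throughout this section $T$ is a
Cohen-Macaulay variety and $p\colon Z\to T$ is a proper morphism.

\begin{defn}
An object $F$ of $\D(Z)$ is deep over $T$ if for every point $t\in T$, not necessarily
closed, with local ring $(R,\m)$, the restriction $F_R$ of $F$ to $Z\times_T\Spec R$ satisfies
\[\R\Gamma_{\m}(F_R)\in\D^{\geq\dim R}.\]
Here $\R\Gamma_\m$ denotes the complex of local cohomology sheaves along the closed fibre.
\end{defn}

\begin{lemma}
\label{deep}
The following objects are deep over $T$.
\begin{itemize}
\item[(a)] An object locally represented by a bounded complex of $T$-flat sheaves
in non-negative degrees.
\item[(b)] An MCM sheaf on $Z$, when $p$ is flat with Cohen-Macaulay fibres.
\item[(c)] The object $\R p_*F$ of $\D(T)$, when $F$ is deep over $T$.
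\end{itemize}
\end{lemma}

\begin{proof}
Put $n=\dim R$. Then $\R\Gamma_\m(F_R)=F_R\Ltensor_R H^n_\m(R)[-n]$, which gives (a).
In case (b), a system of parameters of $R$ is a regular sequence on $\OO_Z$ along the
closed fibre, and hence on any MCM sheaf. Part (c) holds because $\R\Gamma_\m$
commutes with the left exact functor $\R p_*$.
\end{proof}

\begin{prop}
\label{remove}
Let $C$ be the cone of a morphism between objects of $\D(Z)$ which are deep over $T$.
Let $R$ be the local ring of $T$ at the generic point of a component of $p(\supp C)$
of codimension $n$. Then $C_R\in\D^{\geq n-1}$. If $C$ is itself deep over a
neighbourhood of this point, then $C_R\in\D^{\geq n}$.
\end{prop}

\begin{proof}
The object $C_R$ is supported on the closed fibre, so $C_R=\R\Gamma_\m(C_R)$. Now
apply $\R\Gamma_\m$ to the triangle defining $C$.
\end{proof}

We shall combine this with a dimension count. Suppose $\pi$ is $\delta$-regular, let
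$W$ be an irreducible closed subset of $X$ or $X^2$, of codimension $n$, and let
$\delta$ be the value of $\delta(s)$ below a general point of $W$. Since $\partial$
contains no fibre of $\pi$,
\begin{equation}
\label{count}
n\geq\begin{cases}
\delta&\text{always,}\\
\delta+1&\text{if }W\subset\partial,\\
\delta+2&\text{if }W\subset\partial\times_S\partial.
\end{cases}
\end{equation}


\section{FM transforms for abelian fibrations}

In this section we prove Theorem \ref{main}. Until Section \ref{end} we assume that
$\pi$ is $\delta$-regular and that $f$ extends to $X$.

\subsection{}
The first step is to control the derived dual of $\P$.

\begin{prop}
\label{cm}
Each sheaf $\P_y$ is MCM, and the restriction of $\P^*$ to $X_s\times\{y\}$ is
$\P_y^*\isom\iota^*\P_y$.
\end{prop}

\begin{proof}
We regard $X^2$ as a scheme over $X$ by the second projection, which is flat with
Gorenstein fibres. Locally, take a free resolution of $\P$ and truncate it at the
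$g$th syzygy. This syzygy is flat over $X$ with MCM fibres. Its higher $\lExt$ sheaves
into $\OO$ therefore vanish, and its dual is flat and commutes with restriction to
fibres. Hence $\P^\vee$ is locally represented by a complex of $X$-flat sheaves in
degrees $0,\ldots,g$, and its derived restriction to the fibre over $y$ is $(\P_y)^\vee$.

In particular $\P^\vee$ is deep. So is $\P^*$, which is flat by (\ref{sym}). Let $C$ be the
cone of the natural map $\P^*\to\P^\vee$. We claim that $C=0$.

Take $y\in X_s$ and suppose $\lExt^i(\P_y,\OO_{X_s})\neq 0$ for some $i\geq 1$. As $\P_y$
is torsion-free, local duality shows that the support of this sheaf has codimension at
least $i+1$ in $X_s$. As $\P_y$ is homogeneous, the support is a union of orbits, and so has
codimension at most $\delta(s)$ by Lemma \ref{group}. Thus $i\leq\delta(s)-1$. By
Nakayama's lemma, $C\in\D^{\leq\delta(s)-1}$ over a neighbourhood of $y$.

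Suppose $W$ is a component of $p_2(\supp C)$, and let $\delta$ be as in (\ref{count}). Over
the generic point of $W$ we have just shown that $C\in\D^{\leq\delta-1}$. But
$W\subset\partial$, so (\ref{count}) and Proposition \ref{remove} give $C\in\D^{\geq\delta}$
there. This contradiction proves the claim.

Thus $\P^\vee=\P^*$ is a flat sheaf. Restricting to a fibre shows that $(\P_y)^\vee$ is a
sheaf, which means that $\P_y$ is MCM. The rest follows from (\ref{sym}).
\end{proof}

\subsection{}
Consider the sheaf
\[\T=\P^*(x,y)\tensor\P(x,z)\]
on $X^3$. Both factors are flat over the copy of $X$ with coordinate $x$. So the tensor
product agrees with the derived one, and $\T$ is flat over this copy of $X$ with MCM fibres.
In particular $\T$ is MCM. Let $K\in\D(X^2)$ be its derived direct image under the projection
to $(y,z)$. By (\ref{sym}) and flat base change, $K$ is the kernel of the functor
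$\Phi\circ\Phi\circ\iota^*$.

\begin{lemma}
\label{support}
The support $\Gamma$ of $K$ has codimension at least $g$ in $X^2$.
\end{lemma}

\begin{proof}
By (\ref{add}), substituting $a+x$ for $x$ multiplies the pull-back of $\T$ to
$P\times_S X^3$ by the line bundle
\[\mathcal N=\P(a,y)^{-1}\tensor\P(a,z).\]
So the pull-back to $P\times_S X^2$ of each cohomology sheaf of $K$ is unchanged by tensoring
with $\mathcal N$. Take $(y,z)\in\Gamma_s$, and a cohomology sheaf whose fibre at this point is
non-zero. Restricting to $P_s\times\{(y,z)\}$ and taking determinants, we find that
$\mathcal N$ has finite order there.

Replacing $z$ by $b+z$ multiplies this line bundle on $P_s$ by $L_b$. By Lemma \ref{group}(b),
for any $(y,z)\in X_s\times X_s$ the closed set
\[\{b\in P_s:(y,b+z)\in\Gamma_s\}\]
lies in countably many cosets of $G$, and so has dimension at most $\delta(s)$. The set of all
such triples $(b,y,z)$ thus has dimension at most $2g+\delta(s)$. It maps onto $\Gamma_s$ with
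fibres of dimension $g$, so $\dim\Gamma_s\leq g+\delta(s)$. Now $\delta$-regularity gives
$\dim\Gamma\leq\dim S+g$.
\end{proof}

\begin{prop}
\label{equiv}
Locally over $S$ one has $K\isom\OO_\Delta[-g]$, where $\Delta\subset X^2$ is the diagonal. The
functor $\Phi$ is an autoequivalence of $\D(X)$.
\end{prop}

\begin{proof}
The object $K$ has cohomology in degrees $0,\ldots,g$, and it is deep over $X^2$ by Lemma
\ref{deep}. Let $H^i(K)$ be its lowest non-zero cohomology sheaf, and consider an associated
point of this sheaf, of codimension $n$. At that point $H^i_\m(K)\neq 0$, so $n\leq i\leq g$. By
Lemma \ref{support} we have $n=i=g$. Thus $K=\K[-g]$ for a sheaf $\K$ all of whose associated
points have codimension $g$.

Top direct images commute with base change, so the fibre of $\K$ at $(y,z)$ is
$H^g(X_s,\P_y^*\tensor\P_z)$. By Serre duality and Proposition \ref{cm} this is dual to
$\Hom(\P_z,\P_y)$. The sheaves $\P_y$ and $\P_z$ are stable with the same Hilbert polynomial,
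so this space is one-dimensional if $f(y)=f(z)$ and zero otherwise. Therefore $\K$ is locally
generated by one element. Its support is finite over $X$, because $f$ is finite.

The closure of an associated point of $\K$ has the same dimension as $X$, so it dominates $X$
and hence $S$. Over the generic point of $S$ we have $\K\isom\OO_\Delta$ by \cite{Mu2}. The
subsheaf $\I_\Delta\K$ thus has no associated points and is zero. So $\K$ is a locally cyclic
sheaf with full support on the integral scheme $\Delta$, that is, a line bundle. By Lemma
\ref{rigid} it is pulled back from $S$.

The functor $\Phi$ preserves $\D(X)$ because $\P$ is flat over the second factor. We have shown
that $\Phi\circ\Phi$ is an equivalence, so $\Phi$ is one too.
\end{proof}

Write $\Phi_s$ for the functor on $\D(X_s)$ defined by the restriction of $\P$. Since $\T$ is flat
over $S$, restricting $K$ to a fibre gives
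\begin{equation}
\label{square}
\Phi_s\circ\Phi_s\isom\iota^*[-g].
\end{equation}
In particular $\Phi_s$ is an equivalence.

\subsection{}
\label{end}
We can now prove Theorem \ref{main}. The inequality, and the fact that (a) implies (b), are
Proposition \ref{volume}. Propositions \ref{flat}, \ref{cm} and \ref{equiv} show that (b) implies (c),
and they also give the last sentence of the theorem.

Suppose (c) holds. Then $\P$ is a flat family of rank one torsion-free sheaves, so $f$ extends to
$X$ near $s$, and (\ref{lam}) extends with it. The sheaves $\P_y=\Phi(\OO_y)$ are pairwise
non-isomorphic, so $f\colon X_s\to Y_s$ is bijective and hence birational. Therefore
\[(\Lambda^g\cdot Y_s)=c^g(N^g\cdot X_s)=g!\,c^g,\]
which is (a). This completes the proof.

The following result transfers duality between families.

\begin{prop}
\label{transfer}
Let $\pi\colon X\to S$ be any abelian fibration. Suppose that $X_s$, with its group action and the
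line bundle $N$, is isomorphic to a fibre of volume one of a $\delta$-regular abelian fibration $\pi'$.
Then condition (c) of Theorem \ref{main} holds for $\pi$ at $s$.
\end{prop}

\begin{proof}
The volume depends only on the fibre. So by Propositions \ref{volume} and \ref{flat} we may shrink
$S$ and assume that $\P$ is flat over both factors with torsion-free fibres.

Let $\P'$ be the Poincar\'e sheaf of $\pi'$. The restrictions of $\P$ and $\P'$ to $X_s\times X_s$ define
morphisms $X_s\to\M_s$ which agree on $P_s$, and hence everywhere. So the two restrictions differ by a
line bundle from the second factor, and this is trivial because both are trivial along $x=e$. In particular
$\P_y$ is MCM for $y\in X_s$. This is an open condition, so it holds over a neighbourhood of $s$.

Define $\T$ and $K$ as before. By Proposition \ref{equiv} for $\pi'$, the derived restriction of $K$ to
$X_s\times X_s$ is the structure sheaf of the diagonal, placed in degree $g$. After shrinking $S$ it follows
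that $K=\K[-g]$, with $\K$ locally cyclic and flat over $S$. By flatness every associated point of $\K$
dominates $S$, and we conclude as in Proposition \ref{equiv}.
\end{proof}


\section{Further properties of the transforms}

In this section we prove Theorem \ref{lef}. We assume that $\pi$ is $\delta$-regular and that $f$ extends
to $X$, and we shrink $S$ freely. In particular we regard the equation $\theta$ of $\Theta$ as a section of $N$.

\subsection{}
We begin with vanishing results on a single fibre $X_s$. Put $\delta=\delta(s)$ and
$r=g-\delta=\dim A$.

\begin{lemma}
\label{vanish}
Let $F$ be a homogeneous sheaf on $X_s$ whose support has dimension $d$. Then
\[H^i(F\tensor N)=0\mbox{ for }i>d-r,\qquad H^i(F\tensor N^{-1})=0\mbox{ for }i<r.\]
\end{lemma}

\begin{proof}
We use Noetherian induction on the support. Its components are invariant under $P_s$. Filtering by powers of
their ideals and removing torsion subsheaves preserves homogeneity, so we may assume that $F$ is a torsion-free
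sheaf on an invariant subvariety $Z$. Let $\nu\colon Z'\to Z$ be the normalisation, and let $F'$ be $\nu^*F$
modulo torsion. There is an exact sequence of homogeneous sheaves
\begin{equation}
\label{norm}
0\lra F\lra\nu_*F'\lra F''\lra 0
\end{equation}
in which the support of $F''$ has dimension less than $d$. So it is enough to treat $F'$. We omit $\nu^*$ from
the notation.

Since $Z'$ is normal and projective, $\Pic^0(Z')$ is an abelian variety, so the homomorphism $a\mapsto L_a$ from
$P_s$ to $\Pic^0(Z')$ factors through $A$. It corresponds to a morphism $\alpha\colon Z'\to\hat A$ with
$\alpha^*\xi_a\isom L_a$, where $\xi_a\in\Pic^0(\hat A)$ is the line bundle defined by $q(a)$. The bundles $L_a$ are
homogeneous, so $\alpha$ is equivariant, with $P_s$ acting on $\hat A$ by translations through some homomorphism
$\psi\colon A\to\hat A$.

By Borel's theorem $G$ fixes a point of $Z'$. The orbit map of this point is a morphism $h\colon A\to Z'$, which is
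finite by Lemma \ref{group}(a). After translating $\alpha$ we have $\psi=\alpha\circ h$. The line bundle $N_A=h^*N$
is ample, and
\[\psi^*\xi_a\isom h^*L_a\isom t_a^*N_A\tensor N_A^{-1}.\]
Hence $\psi$ is an isogeny, and every fibre of $\alpha$ has dimension $d-r$.

Take $\epsilon=\pm1$ and put $V=\R^j\alpha_*(F'\tensor N^\epsilon)$. By the projection formula, translating $V$ by
$a\in P_s$ multiplies it by $\xi_a^\epsilon$. So $\psi^*V\tensor N_A^{-\epsilon}$ is invariant under all translations
of $A$, and is therefore an iterated extension of line bundles in $\Pic^0(A)$ \cite{Mu1}. Thus $\psi^*V$ has cohomology
only in degree $0$ if $\epsilon=1$, and only in degree $r$ if $\epsilon=-1$. The same holds for $V$, which is a summand
of $\psi_*\psi^*V$. The Leray spectral sequence for $\alpha$ now gives both statements.
\end{proof}

For the sheaves $\P_y$ we can gain one degree.

\begin{lemma}
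\label{better}
If $\delta\geq 1$ then $H^i(\P_y\tensor N)=0$ for all $y\in X_s$ and all $i\geq\delta$.
\end{lemma}

\begin{proof}
Only the case $i=\delta$ remains. By Serre duality we must show that $H^r(F\tensor N^{-1})=0$, where $F=\P_y^*$. Take
notation as in the last proof, with $Z=X_s$. By (\ref{norm}) and Lemma \ref{vanish} this group injects into
\[H^r(Z',F'\tensor N^{-1})=H^r(\hat A,\alpha_*(F'\tensor N^{-1})).\]
Suppose that $\alpha_*(F'\tensor N^{-1})\neq 0$.

Let $\Sigma$ be the normalisation of the closure of $G$ in $X_s$, and let $F_\Sigma$ be the pull-back of $F$ modulo
torsion. A fibre of $\alpha$ meets $P_s$ in finitely many cosets of $G$. So $F'\tensor N^{-1}$ has a generically non-zero
section on the closure of some coset. Since $F'$ is homogeneous and each $L_a$ is trivial on the fibres of $\alpha$, we
can translate this to a non-zero section of $F_\Sigma\tensor N^{-1}$. As $\dim\Sigma=\delta\geq 1$, the rank one sheaf
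$F_\Sigma$ has positive degree with respect to $N$.

On the other hand, Proposition \ref{cm} gives a pairing $F\tensor\iota^*F\to\OO_{X_s}$ which is an isomorphism on $P_s$.
The involution $\iota$ acts on $\Sigma$ and preserves $N$, so $2\deg F_\Sigma\leq 0$. This is a contradiction.
\end{proof}

\subsection{}
We next extend two of Mukai's formulae over the singular fibres.

\begin{prop}
\label{theta}
There is an isomorphism $\Phi(N)\isom N^{-1}$.
\end{prop}

\begin{proof}
By (\ref{poin}), $\theta(x+y)$ extends to a section of the reflexive sheaf $\P\tensor N(x)\tensor N(y)$. It defines a map
$\sigma\colon N^{-1}\to\Phi(N)$, which is an isomorphism over the locus $\delta=0$. Since $\P$ is flat, $\Phi(N)$ is locally
a bounded complex of vector bundles in non-negative degrees, with derived fibres $\R\Gamma(\P_y\tensor N)$. So the source
and target of $\sigma$ are deep over $X$.

Let $C$ be the cone of $\sigma$, suppose $W$ is a component of its support, and let $\delta\geq 1$ be as in (\ref{count}). By
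Lemma \ref{better}, $C\in\D^{\leq\delta-1}$ at the generic point of $W$. If $W\subset\partial$ then (\ref{count}) and
Proposition \ref{remove} give $C\in\D^{\geq\delta}$ there, a contradiction.

At a point $a\in P_s$ the fibre of $\sigma$ is the section $t_a^*\theta$, which is non-zero because $\Theta$ contains no fibre.
So over $P$ the derived fibres of $C$ lie in $\D^{\geq 0}$, and $C$ is deep. If $W$ meets $P$, the second part of
Proposition \ref{remove} therefore gives the same contradiction.
\end{proof}

\begin{prop}
\label{twist}
For each $y\in X_s$ one has $\Phi_s(\P_y\tensor N)\isom\P_y^*\tensor N^{-1}$.
\end{prop}

\begin{proof}
Let $K'\in\D(X^2)$ be the derived direct image of the MCM sheaf
\[N(x)\tensor\P(x,y)\tensor\P(x,z)\]
under the projection to $(y,z)$. It is deep over $X^2$. Where $y$ or $z$ lies in $P$, equation (\ref{add}) and Proposition
\ref{theta} show that $K'$ is the line bundle $N(y+z)^{-1}$. Deepness implies that $H^0(K')$ is reflexive, so
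\[H^0(K')\isom\P^*(y,z)\tensor N(y)^{-1}\tensor N(z)^{-1}.\]
This sheaf is MCM, hence deep. The cone $C$ of $H^0(K')\to K'$ is supported on $\partial\times_S\partial$.

The derived fibre of $K'$ at $(y,z)$ is $\R\Gamma(N\tensor\P_y\Ltensor\P_z)$. The Tor sheaves of $\P_y$ and $\P_z$ are
homogeneous, so by Lemma \ref{vanish} this lies in $\D^{\leq\delta(s)}$. Thus at the generic point of a component of
$\supp C$ we have $C\in\D^{\leq\delta}$, whereas (\ref{count}) and Proposition \ref{remove} give $C\in\D^{\geq\delta+1}$.
Hence $C=0$, and the result follows on restricting $K'$ to $\{y\}\times X_s$.
\end{proof}

\subsection{}
The rest of the argument follows \cite{PP}.

\begin{lemma}
\label{gen}
The divisor $\Theta_s$ contains no orbit. If $F$ is a sheaf on $X_s$ with $\Phi_s(F)\in\D^{\leq 0}$, then $F\tensor N^j$ is
globally generated for all $j\geq 1$.
\end{lemma}

\begin{proof}
Take $x\in X_s$ and a non-zero map $u\colon F\to\OO_x$. As $\Phi_s$ is an equivalence, $u$ induces a non-zero map of sheaves
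$H^0(\Phi_s(F))\to\P_x$. The target is torsion-free, so this map is non-zero on the fibre at a general point $a\in P_s$. In
other words, for general $a$ there is a section $v$ of $F\tensor L_a$ which is not killed by $u$.

By Proposition \ref{theta} this applies to $F=N$, and $H^0(N\tensor L_a)$ is spanned by $t_a^*\theta$. So $\theta(a+x)\neq 0$ for
general $a$, which is the first statement.

Returning to $F$ and $u$, choose general points $b_1,\ldots,b_j\in P_s$ and put $a=-\sum b_i$. Then $a$ is general, and
\[v\cdot t_{b_1}^*\theta\cdots t_{b_j}^*\theta\]
is a section of $F\tensor N^j$ not killed by $u$. Since $x$ and $u$ were arbitrary, the global sections generate.
\end{proof}

We now complete the proof of Theorem \ref{lef}. By Proposition \ref{twist} and Lemma \ref{gen}, the sheaf $\P_y\tensor N^m$ is
globally generated for all $y\in X_s$ and $m\geq 2$. Taking $y=e$ shows that $m\Theta_s$ is base-point free.

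Proposition \ref{theta} and (\ref{square}) give $\Phi_s(N^{-1})\isom N[-g]$. Applying $\Phi_s$ and using Proposition \ref{twist},
\[H^i(\P_y\tensor N^2)=\Hom(N^{-1},\P_y\tensor N[i])=H^{g+i}(\P_y^*\tensor N^{-2}),\]
which vanishes for $i>0$. Thus $\Phi_s(N^2)$ is a vector bundle with fibres $H^0(\P_y\tensor N^2)$.

Take any $x\in X_s$, with ideal sheaf $\I_x$, and consider the triangle
\[\Phi_s(\I_x\tensor N^2)\lra\Phi_s(N^2)\lra\P_x.\]
On fibres at $y$, the second map is evaluation at $x$ of sections of $\P_y\tensor N^2$, so it is surjective. Hence
$\Phi_s(\I_x\tensor N^2)\in\D^{\leq 0}$, and by Lemma \ref{gen} the sheaf $\I_x\tensor N^m$ is globally generated for $m\geq 3$. This
holds for every $x$, so $N^m$ separates points and tangent vectors and is very ample.


\section{An example}

Let $C$ be an integral projective curve of arithmetic genus $g\geq 1$ with planar singularities. Take a versal family of such curves
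containing $C$; its base $S$ is non-singular and its general member is smooth. Let $X\to S$ be the relative compactified Jacobian in
degree zero and $P\subset X$ the relative Jacobian. Then $X$ is flat and projective over $S$, and its fibres are integral local
complete intersections \cite{AIK}. The number $\delta(s)$ is the difference between the arithmetic and geometric genus of the
corresponding curve, and $\delta$-regularity is the classical Severi inequality (see \cite{Ar}).

After an \'etale base change we may choose a line bundle $\kappa$ on the family whose square is the dualising sheaf on each fibre. The
determinantal locus
\[\Theta=\{F:H^0(F\tensor\kappa)\neq 0\}\]
is a relatively ample Cartier divisor containing no fibre \cite{So,Es}, and it is symmetric by Serre duality. Thus we have a
$\delta$-regular abelian fibration.

Arinkin's theorem \cite[Theorem A]{Ar}, in its form for families (see also \cite{MSY}), states that the Poincar\'e bundle extends to a
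sheaf on $X\times_S X$ which is flat over $X$ with MCM fibres. So condition (b) of Theorem \ref{main} holds, and the compactified Jacobian
of $C$ has volume one. Corollary \ref{three} now follows from Theorem \ref{lef}.

A principally polarised abelian variety, with a symmetric theta divisor, is a $\delta$-regular abelian fibration over a point. The product of
two $\delta$-regular abelian fibrations, taken over the product of their bases, is again one. If both satisfy (b) then so does the product,
since the exterior product of the two Poincar\'e sheaves is flat with MCM fibres. The products in Corollary \ref{jac} therefore have volume
one, and that result follows from Proposition \ref{transfer}.


\end{document}
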